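\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\M}{{\mathfrak M}}
\newcommand{\T}{{\mathfrak T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\mtrho}{\M(\T,\rho)}
\newcommand{\mind}{\M_{\mathrm{ind}}(\T,\rho)}
\newcommand{\merg}{\M_{\mathrm{erg}}(\T,\rho)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Ergodic decomposition for arbitrary Borel cocycles]{Ergodic Decomposition with an Arbitrary Radon--Nikodym Cocycle for Borel Actions of Large Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bufetov proved an ergodic decomposition theorem for Borel actions of inductively compact groups, assuming that the Radon--Nikodym cocycle is continuous along orbits. We prove it for all Borel cocycles and for a much larger class of groups, which includes inductive limits of locally compact groups, closed permutation groups and nuclear Fr\'echet spaces (Theorem \ref{main}). For these groups every $\sigma$-finite quasi-invariant measure decomposes (Theorem \ref{allmeas}). If the cocycle is continuous along orbits, or merely locally bounded below, then arbitrary Polish groups and their inductive limits are allowed. The assumptions on the group and on the cocycle cannot both be dropped: for a separable Fr\'echet space, the theorem holds for all cocycles if and only if the space is nuclear (Theorem \ref{frechet}).
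\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Outline of the main results.}

Consider a Borel action of a group $G$ and a positive Borel cocycle $\rho$ over it. One wants a single Borel map that assigns ergodic measures to points and decomposes every probability measure with Radon--Nikodym cocycle $\rho$. Bufetov \cite[Theorem 1]{Buf} constructed such a map under two assumptions: $G$ is an increasing union of compact metrizable groups, and $\rho$ is \emph{fibrewise continuous}, that is, $\rho(g,x)$ is continuous in $g$ for every $x$.

Theorem \ref{main} shows that either assumption suffices alone, and in a much weaker form. In particular, no condition on the cocycle is needed for inductively compact groups, or for inductive limits of locally compact groups such as $GL(\infty,\R)$. Theorem \ref{allmeas} decomposes an arbitrary $\sigma$-finite quasi-invariant or invariant measure; in \cite{Buf} an infinite invariant measure had to admit a positive integrable fibrewise continuous function.

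It is natural to expect the theorem to hold for all Polish groups and all Borel cocycles. Theorem \ref{frechet} disproves this: the statement fails for every infinite-dimensional separable Banach space, and among separable Fr\'echet spaces it characterizes the nuclear ones. Finally, Theorem \ref{models} answers the question, asked in \cite{Buf}, of when Varadarajan's compact model theorem holds for inductively compact groups.

For invariant probability measures, the simultaneous decomposition goes back to Farrell \cite{Far} and Varadarajan \cite{Var}. Quasi-invariant measures were treated by Kifer and Pirogov \cite{KP} for the group $\mathbb Z$, by Ditzen \cite{Dit} for countable Borel equivalence relations, and by Greschonig and Schmidt \cite{GS} for locally compact second countable groups.

Shimomura \cite{Sh1,Sh2} decomposed measures on $\R^{\N}$ that are quasi-invariant under finitely supported translations. He also showed that the components need not inherit quasi-invariance under a larger group of translations. The same phenomenon underlies Theorem \ref{frechet}, where we need in addition an everywhere defined cocycle and a construction that works in every non-nuclear space. Both are obtained from Yamasaki's translation-invariant measure \cite{Yam}.

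The proof in \cite{Buf} averages over compact subgroups. We first decompose with respect to a countable dense subgroup, as is customary for locally compact groups. Using the Becker--Kechris theorem \cite{BK}, we then show that a component is quasi-invariant under the whole group exactly when one positive definite function is continuous at the identity. This function depends linearly on the component. The problem thus becomes whether continuity passes from an average of positive definite functions to almost all of them.

\subsection{Borel actions.}

Let $X$ be a standard Borel space and $\M(X)$ the standard Borel space of Borel probability measures on $X$. We write $\nu(f)=\int f\,d\nu$. We use without comment that $\int F(z,x)\,d\eta(x)$ is a Borel function of $(z,\eta)$ whenever $F$ is nonnegative and Borel \cite[17.25]{Kec}. An equality $\nu=\int\eta_t\,d\tau(t)$ means that, for every Borel set $A$, the function $\eta_t(A)$ is measurable in $t$ and has integral $\nu(A)$.

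Throughout the paper, $G$ is a group generated, as an abstract group, by subgroups
\[
G(1),\ G(2),\ \ldots,
\]
each of which carries a Polish group topology. No compatibility between these topologies is required. If the groups $G(n)$ are locally compact and $G(n)\subset G(n+1)$ for all $n$, we call $G$ \emph{inductively locally compact}. An action $\T$ of $G$ on $X$ by transformations $T_g$ is \emph{Borel} if $(g,x)\mapsto T_gx$ is Borel on each $G(n)\times X$.

\subsection{Cocycles and measures.}

A \emph{Borel cocycle} is a function $\rho:G\times X\to\R_{>0}$ which is Borel on each $G(n)\times X$ and satisfies $\rho(gh,x)=\rho(g,T_hx)\rho(h,x)$ identically. Put $\nu\circ T_g(A)=\nu(T_gA)$ and
\[
\mtrho=\{\nu\in\M(X):\ \nu\circ T_g=\rho(g,\cdot)\,\nu\ \text{ for all } g\in G\}.
\]

Let $\nu$ be a nonzero $\sigma$-finite quasi-invariant measure. A Borel set $A$ is \emph{almost invariant} if $\nu(A\triangle T_gA)=0$ for each $g\in G$. We call $\nu$ \emph{indecomposable} if all almost invariant Borel sets are null or conull, and \emph{ergodic} if all invariant Borel sets are. The corresponding subsets of $\mtrho$ are denoted $\mind\subset\merg$.

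Kolmogorov's example, recalled in \cite{Buf}, shows that for the group of all permutations of $\mathbb Z$ a nontrivial mixture of ergodic measures can be ergodic. A unique decomposition must therefore use indecomposable measures.

\subsection{Ergodic decomposition with a given cocycle.}

\subsubsection{Property (B)} The following condition on a group is related to Bochner's theorem.

\smallskip
\noindent{\bf Definition.} A Polish group $H$ has \emph{property} (B) if it contains a countable dense subgroup $\Lambda$ for which the following holds. Let $(\Omega,\tau)$ be a standard probability space, and let $\varphi_t$, $t\in\Omega$, be positive definite functions on $\Lambda$, measurable in $t$, with $\int\varphi_t(e)\,d\tau<\infty$. If $\int\varphi_t\,d\tau(t)$ is continuous at $e$ in the topology induced from $H$, then so is $\varphi_t$ for almost every $t$.

\begin{proposition}\label{classB}
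The following groups have property {\rm (B)}:
\begin{enumerate}
\item locally compact Polish groups;
\item Polish groups in which every neighbourhood of $e$ contains a closed subgroup $N$ that is normal in some open subgroup $O$, with $O/N$ locally compact;
\item additive groups of real nuclear Fr\'echet spaces.
\end{enumerate}
\end{proposition}

The second class contains the closed subgroups of the group of all permutations of $\N$ and the countable products of locally compact Polish groups. Its defining condition comes from Kwiatkowska and Solecki \cite{KS}, who showed that it holds for the isometry group of every locally compact separable metric space.

\subsubsection{The ergodic decomposition theorem}

\begin{theorem}\label{main}
Let $\T$ be a Borel action of $G$ on a standard Borel space $X$, and let $\rho$ be a Borel cocycle. Assume that for each $n$ at least one of the following holds:
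\begin{itemize}
\item[(a)] $G(n)$ has property {\rm (B)};
\item[(b)] for every $x\in X$, the function $\rho(\cdot,x)$ is bounded away from zero on some neighbourhood of $e$ in $G(n)$.
\end{itemize}
Then $\mtrho$ and $\mind$ are Borel subsets of $\M(X)$, and there are a Borel set $\widetilde X\subset X$ and a Borel surjection $\pi:\widetilde X\to\mind$ with the following properties.
\begin{enumerate}
\item Each $\eta\in\mind$ is concentrated on $\pi^{-1}(\eta)$.
\item Each $\nu\in\mtrho$ is concentrated on $\widetilde X$, and, with $\overline\nu=\pi_*\nu$,
\begin{equation}\label{dec}
\nu=\int_{\mind}\eta\,d\overline\nu(\eta).
\end{equation}
\item No other probability measure on $\mind$ satisfies \eqref{dec}. The map $\nu\mapsto\overline\nu$ is an affine Borel isomorphism of $\mtrho$ onto $\M(\mind)$.
\item For $\nu_1,\nu_2\in\mtrho$, the relations $\nu_1\ll\nu_2$ and $\nu_1\perp\nu_2$ are equivalent to $\overline\nu_1\ll\overline\nu_2$ and $\overline\nu_1\perp\overline\nu_2$ respectively.
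\end{enumerate}
If $G$ is inductively locally compact, then all this holds for every Borel cocycle, $\mind=\merg$, and $\widetilde X$ and $\pi$ can be chosen $G$-invariant.
\end{theorem}

Every fibrewise continuous cocycle satisfies (b). By the third claim, $\mind$ is the set of extreme points of $\mtrho$. The proof that these two sets are Borel uses neither (a) nor (b).

An action of a quotient of $G$ is an action of $G$, so the theorem also covers quotients of free products of countably many groups with property (B). An example is the current group $C^\infty(M,L)$, where $M$ is a compact manifold and $L$ a connected Lie group. Indeed, let $v_1,\dots,v_d$ be a basis of the Lie algebra of $L$. The images of the nuclear space $C^\infty(M,\R)$ under the homomorphisms $u\mapsto\exp(uv_i)$ generate an open subgroup, and this subgroup has countable index.

\subsection{Ergodic decomposition of arbitrary $\sigma$-finite measures.}

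In the next theorem no cocycle is given in advance.

\begin{theorem}\label{allmeas}
Assume that every $G(n)$ has property {\rm (B)}. Let $\nu$ be a nonzero $\sigma$-finite measure, quasi-invariant under a Borel action of $G$ on $X$. Let $f$ be any positive Borel function with $\nu(f)=1$.
\begin{enumerate}
\item There are a standard Borel probability space $(Z,\sigma)$, a Borel map $p:X\to Z$ and a Borel family of quasi-invariant indecomposable measures $\nu_z$ such that $\nu_z(f)=1$, the measure $\nu_z$ is concentrated on $p^{-1}(z)$, and $\nu=\int\nu_z\,d\sigma(z)$.
\item These properties determine $\nu_{p(x)}$ for $\nu$-almost every $x$. A different choice of $f$ only multiplies each $\nu_{p(x)}$ by a positive constant.
\item If $\nu$ is invariant, then so is almost every $\nu_z$. In this case, let $\nu=\int\eta_t\,d\tau(t)$ be any representation in which the $\eta_t$ are nonzero $\sigma$-finite invariant indecomposable measures. Then the image of $\eta_t(f)\,d\tau(t)$ under $t\mapsto\eta_t/\eta_t(f)$ is the image of $\sigma$ under $z\mapsto\nu_z$.
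\end{enumerate}
If $G$ is inductively locally compact, ``indecomposable'' may be replaced by ``ergodic''.
\end{theorem}

By the third claim, the null sets of the image of $\tau$ in the space of measures modulo scalars depend only on $\nu$. This is the uniqueness of the decomposing measure class from \cite[Theorem 2]{Buf}, now for every $\sigma$-finite invariant measure.

\subsection{Sharpness.}

\begin{theorem}\label{frechet}
Let $E$ be a separable real Fr\'echet space. Claims {\rm (1)--(4)} of Theorem \ref{main} hold for all Borel actions of $E$ and all Borel cocycles if and only if $E$ is nuclear. If $E$ is not nuclear, it has a continuous action $\T$ on a Polish space for which there exist
\begin{enumerate}
\item a nonzero $\sigma$-finite invariant measure, concentrated on a Borel set that is null for every ergodic quasi-invariant measure;
\item a Borel cocycle $\rho$ with $\mtrho\ne\emptyset$ and $\merg=\emptyset$.
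\end{enumerate}
\end{theorem}

We do not characterize all Polish groups for which the decomposition always exists. For some groups it exists for an unrelated reason: all their quasi-invariant measures are concentrated on fixed points \cite{AP}.

The argument of \cite{GS} uses Varadarajan's theorem \cite[Theorem 3.2]{Var}. It states that a Borel action of a locally compact second countable group has a \emph{compact model}, that is, an equivariant Borel injection into a continuous action on a compact metric space. Among inductively compact groups, only the locally compact ones have this property.

\begin{theorem}\label{models}
Let $G=\bigcup K(n)$, where each $K(n)$ is a compact metrizable group and a closed subgroup of $K(n+1)$. Every Borel action of $G$ has a compact model if and only if $K(n)$ is open in $K(n+1)$ for all large $n$.
\end{theorem}

\section{Averaging operators.}

\subsection{Averaging over orbits of countable groups.}

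Let a countable group $\Gamma$ act on $X$ by Borel maps, and let $\mathcal I_\Gamma$ be the $\sigma$-algebra of invariant Borel sets. Let $r:\Gamma\times X\to\R_{>0}$ be a Borel function, not necessarily a cocycle. Set
\[
\M_\Gamma=\{\nu\in\M(X):\ \nu\circ T_\gamma=r(\gamma,\cdot)\,\nu\ \text{ for all }\gamma\in\Gamma\},
\]
and let $\mathfrak E_\Gamma$ be the set of $\Gamma$-ergodic measures in $\M_\Gamma$.

The next proposition is essentially known \cite{Dit,GS}. We include a short proof, which applies Dynkin's scheme \cite{Dyn} to a Metropolis chain.

\begin{proposition}\label{countable}
The sets $\M_\Gamma$ and $\mathfrak E_\Gamma$ are Borel. There is a Borel map $\pi_0:X\to\M(X)$ such that for every $\nu\in\M_\Gamma$:
\begin{enumerate}
\item $\pi_0(x)(f)=\mathbb E_\nu(f\,|\,\mathcal I_\Gamma)(x)$ almost surely, for each Borel $f\ge0$;
\item $\nu\in\mathfrak E_\Gamma$ if and only if $\pi_0(x)=\nu$ for $\nu$-almost every $x$;
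\item $\pi_0(x)\in\mathfrak E_\Gamma$ for $\nu$-almost every $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
The equations defining $\M_\Gamma$ need only be checked on a countable generating algebra, so $\M_\Gamma$ is Borel. Choose weights $w(\gamma)=w(\gamma^{-1})>0$ with sum $1$, and define a Markov operator by
\[
Pf(x)=f(x)+\sum_{\gamma\in\Gamma}w(\gamma)\min\{1,r(\gamma,x)\}\,\bigl(f(T_\gamma x)-f(x)\bigr).
\]
Let $\nu\in\M_\Gamma$. The measure $m_\gamma=\min\{1,r(\gamma,\cdot)\}\,\nu=\nu\wedge(\nu\circ T_\gamma)$ is equivalent to $\nu$, and $(T_\gamma)_*m_\gamma=m_{\gamma^{-1}}$. Pairing $\gamma$ with $\gamma^{-1}$ gives, for bounded real Borel functions $f_1,f_2$,
\[
\int(f_1-Pf_1)f_2\,d\nu=\frac12\sum_\gamma w(\gamma)\int(f_1-f_1\circ T_\gamma)(f_2-f_2\circ T_\gamma)\,dm_\gamma .
\]
Taking $f_2=1$ shows that $\nu$ is $P$-stationary, so the identity extends to $L_2(\nu)$. Taking $f_1=f_2$ shows that the $P$-fixed elements of $L_2(\nu)$ are the $\Gamma$-invariant ones. Put $\mathcal A_N=N^{-1}\sum_{k<N}P^k$. The mean ergodic theorem and Hopf's pointwise ergodic theorem for Markov operators \cite{Kre} give
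\[
\mathcal A_Nf\to\mathbb E_\nu(f\,|\,\mathcal I_\Gamma)\qquad\nu\text{-almost surely}
\]
for every bounded Borel $f$.

Fix a compact metrizable topology on $X$ that generates its Borel structure. Let $\pi_0(x)$ be the weak limit of the probability measures $f\mapsto\mathcal A_Nf(x)$ if this limit exists, and $\delta_x$ otherwise. This map is Borel and does not depend on $\nu$. Using a countable dense subset of $C(X)$, we get (1) for continuous $f$, and then for all Borel $f\geq 0$ by the monotone class theorem. Claim (2) follows from (1), and it shows that $\mathfrak E_\Gamma$ is Borel.

To prove (3), note that $\nu(A\cap T_\gamma B)=\int_{A\cap B}r(\gamma,\cdot)\,d\nu$ for $A\in\mathcal I_\Gamma$ and Borel $B$. Hence, by (1),
\[
\pi_0(x)(T_\gamma B)=\int_Br(\gamma,\cdot)\,d\pi_0(x)\qquad\text{almost surely}.
\]
Letting $B$ run over a countable generating algebra, we get $\pi_0(x)\in\M_\Gamma$ almost surely.

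Next, by (1), for every Borel $C\subset\M(X)$ the set $\pi_0^{-1}C$ belongs to $\mathcal I_\Gamma$ modulo $\nu$. So $\pi_0(x)(\pi_0^{-1}C)=\chi_C(\pi_0(x))$ almost surely. Let $C$ run over a countable algebra separating the points of $\M(X)$. It follows that, for almost every $x$, the measure $\eta=\pi_0(x)$ is concentrated on $\pi_0^{-1}(\eta)$. By (2), it is ergodic.
\end{proof}

\subsection{Averaging over orbits of inductively locally compact groups.}

The following lemma is classical for a single locally compact group \cite{Mac}. For indicator functions and inductively compact groups, compare the proof of \cite[Proposition 2]{Buf}.

\begin{lemma}\label{strict}
Let an inductively locally compact group $G$ act on $X$ in a Borel way, and let $F$ be a Borel map from $X$ to a standard Borel space $Z$. There are an invariant Borel set $X'\subset X$ and an invariant Borel map $F':X'\to Z$ with the following property. If $\nu$ is $\sigma$-finite and $F\circ T_g=F$ holds $\nu$-almost everywhere for each $g\in G$, then $\nu(X\setminus X')=0$ and $F'=F$ almost everywhere.

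In particular, every ergodic quasi-invariant measure is indecomposable.
\end{lemma}

\begin{proof}
We may assume that $Z$ is a Borel subset of $[0,1]$. Let $\mu_n$ be a probability measure on $G(n)$ equivalent to Haar measure, and put
\begin{gather*}
F_n(x)=\int F(T_gx)\,d\mu_n(g),\\
X_n=\{x:\ F(T_gx)=F_n(x)\text{ for $\mu_n$-almost all }g\}.
\end{gather*}
Both are Borel, and $F_n(X_n)\subset Z$. Right translations preserve Haar null sets, so $X_n$ and $F_n|_{X_n}$ are $G(n)$-invariant.

Let $X'$ be the set of those $x$ that lie in $X_n$ for all large $n$ and for which the sequence $F_n(x)$ is eventually constant. Let $F'(x)$ be this constant. Since the groups $G(n)$ increase, $X'$ and $F'$ are $G$-invariant. For $\nu$ as in the statement, Fubini's theorem gives $x\in X_n$ and $F_n(x)=F(x)$ for almost all $x$ and all $n$.

For the last assertion, let $F$ be the indicator of an almost invariant set.
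\end{proof}

\section{From a dense subgroup to the whole group.}

\subsection{A criterion of quasi-invariance.}

In this subsection a Polish group $H$ acts on $X$ in a Borel way, and $\Lambda$ is a countable dense subgroup of $H$. If $\eta\in\M(X)$ is quasi-invariant under a subgroup of $H$, that subgroup has the unitary Koopman representation
\[
U_gf=\Bigl(\frac{d\eta\circ T_{g^{-1}}}{d\eta}\Bigr)^{1/2}f\circ T_{g^{-1}}
\]
in $L_2(\eta)$. It therefore carries the positive definite function
\[
\varphi_\eta(g)=\int\Bigl(\frac{d\eta\circ T_g}{d\eta}\Bigr)^{1/2}d\eta=\langle U_g1,1\rangle .
\]
We first record some standard consequences of automatic continuity.

\begin{lemma}\label{auto}
Let $\eta\in\M(X)$ be $H$-quasi-invariant. Then:
\begin{enumerate}
\item $\varphi_\eta$ is continuous on $H$;
\item every $\Lambda$-invariant Borel set is almost invariant under $H$;
\item if $\rho$ is a Borel cocycle and $\eta\circ T_g=\rho(g,\cdot)\eta$ for all $g\in\Lambda$, then the same holds for all $g\in H$.
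\end{enumerate}
\end{lemma}

\begin{proof}
Take a refining sequence of finite Borel partitions generating the Borel $\sigma$-algebra, and let $C_k(x)$ be the cell of the $k$-th partition containing $x$. Let $D(g,x)$ be the limit of $\eta(T_gC_k(x))/\eta(C_k(x))$ if it exists in $(0,\infty)$, and $1$ otherwise. The function $D$ is Borel. By martingale convergence, $D(g,\cdot)$ is a version of $d\eta\circ T_g/d\eta$ for every $g$.

Thus $U$ has Borel matrix coefficients. A Borel homomorphism of Polish groups is continuous \cite[9.10]{Kec}, so $U$ is strongly continuous. This proves (1). It also proves (2), since $\chi_{T_gA}=U_g(\chi_A\cdot U_g^{-1}1)$ depends continuously on $g$ in $L_2(\eta)$.

For (3), the ratio $c=\rho/D$ satisfies the cocycle identity almost everywhere for each pair of group elements. So for each $s\in\R$ the formula $U^s_gf=c(g^{-1},\cdot)^{is}\,U_gf$ defines a unitary representation of $H$. It is Borel, hence continuous. It agrees with $U$ on $\Lambda$, hence on $H$. For each $g$ we obtain that almost everywhere $c(g,\cdot)^{is}=1$ for all rational $s$, and therefore $c(g,\cdot)=1$.
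\end{proof}

\begin{lemma}\label{criterion}
Let $\eta\in\M(X)$ be $\Lambda$-quasi-invariant. Each of the following conditions implies that $\eta$ is $H$-quasi-invariant.
\begin{enumerate}
\item The function $\varphi_\eta$ on $\Lambda$ is continuous at $e$.
\item We have $\eta\circ T_\gamma=\rho(\gamma,\cdot)\eta$ for all $\gamma\in\Lambda$, where $\rho$ is a Borel cocycle satisfying condition {\rm (b)} of Theorem \ref{main} on $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the theorem of Becker and Kechris \cite[Theorem 5.2.1]{BK}, $X$ has a Polish topology which generates its Borel structure and makes the action of $H$ continuous. Let $g\in H$, and choose $\gamma_k\in\Lambda$ with $\gamma_k\to g$. By dominated convergence,
\begin{equation}\label{weak}
\eta\circ T_{\gamma_k}\to\eta\circ T_g\quad\text{weakly}.
\end{equation}

Assume (1). The functions $u_k=U_{\gamma_k}^{-1}1$ satisfy $\eta\circ T_{\gamma_k}=u_k^2\,\eta$ and
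\[
\|u_k-u_l\|^2=2-2\varphi_\eta(\gamma_l\gamma_k^{-1})\to0\qquad(k,l\to\infty).
\]
So they converge in $L_2(\eta)$ to some $u$, and \eqref{weak} gives $\eta\circ T_g=u^2\eta\ll\eta$.

Assume (2). For every $x$,
\[
v(x):=\liminf_k\rho(\gamma_k,x)=\rho(g,x)\liminf_k\rho(\gamma_kg^{-1},T_gx)>0 .
\]
By \eqref{weak} and Fatou's lemma, $\int fv\,d\eta\le(\eta\circ T_g)(f)$ for all bounded continuous $f\ge0$. Hence $v\eta\le\eta\circ T_g$, and $\eta\ll\eta\circ T_g$.

In both cases, the same conclusion for $g^{-1}$ gives the opposite absolute continuity.
\end{proof}

\subsection{Proof of Proposition \ref{classB}.}

Let $H$ be one of the groups listed, and let $\Lambda$ be \emph{any} countable dense subgroup. Let $\varphi_t$ be as in the definition of (B), and suppose that $\varphi=\int\varphi_t\,d\tau$ is continuous at $e$. Being positive definite, $\varphi$ is then uniformly continuous, and it extends to a continuous positive definite function on $H$.

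The Gelfand--Naimark--Segal construction gives a measurable field of unitary representations $V_t$ of $\Lambda$, with cyclic vectors $\xi_t$, such that $\varphi_t(\gamma)=\langle V_t(\gamma)\xi_t,\xi_t\rangle$. Put
\[
\psi_t(\gamma)=\|V_t(\gamma)\xi_t-\xi_t\|,\qquad
\beta(t)=\inf_W\ \sup_{\gamma\in W\cap\Lambda}\psi_t(\gamma),
\]
where $W$ runs over a countable base of neighbourhoods of $e$. The function $\psi_t$ is symmetric and subadditive. We must show that $\beta=0$ almost everywhere.

\subsubsection{Locally compact groups}
We have $|\psi_t(\gamma)-\psi_t(\gamma')|\le\psi_t(\gamma^{-1}\gamma')$ and $\int\psi_t(\gamma)^2d\tau=2\varphi(e)-2\operatorname{Re}\varphi(\gamma)$. Hence the map sending $\gamma$ to the function $t\mapsto\psi_t(\gamma)$ extends to a continuous map $\Psi:H\to L_1(\tau)$. It satisfies $\Psi\ge0$, $\Psi(e)=0$ and
\begin{equation}\label{subadd}
\Psi(\gamma)\le\Psi(\gamma g)+\Psi(g)\qquad(\gamma,g\in H).
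\end{equation}
Let $\mu$ be a left Haar measure, and let $\varepsilon>0$. Choose a small compact neighbourhood $Q$ of $e$, and then a compact neighbourhood $W$ of $e$, so that $\|\Psi\|_1\le\varepsilon$ on $WQ$ and $\mu(WQ)\le2\mu(Q)$. Averaging \eqref{subadd} over $g\in Q$ gives
\[
\Psi(\gamma)\le\frac{2}{\mu(Q)}\int_{WQ}\Psi(g)\,d\mu(g)\qquad\text{for all }\gamma\in W\cap\Lambda.
\]
The right-hand side is an element of $L_1(\tau)$ of norm at most $4\varepsilon$, and it does not depend on $\gamma$. Since $\Lambda$ is countable, $\int\beta\,d\tau\le4\varepsilon$. Thus $\beta=0$ almost everywhere.

\subsubsection{Groups of the second class}
Consider the direct integral of the $V_t$ and its cyclic subrepresentation $V$ generated by $\xi=(\xi_t)$. The matrix coefficient of $\xi$ is $\varphi$, so $V$ extends to a continuous representation of $H$.

Given $\varepsilon>0$, choose $N$ and $O$ as in the statement, with $\|V(g)\xi-\xi\|\le\varepsilon$ for $g\in N$. Let $\zeta=(\zeta_t)$ be the vector of least norm in the closed convex hull of $V(N)\xi$. It is fixed by $N$, and $\|\zeta-\xi\|\le\varepsilon$.

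For almost every $t$ the vector $\zeta_t$ is fixed by $\Lambda\cap N$. So $\langle V_t(\gamma)\zeta_t,\zeta_t\rangle$ defines a positive definite function on the image of $\Lambda\cap O$ in $O/N$, which is a countable dense subgroup. The average of these functions is the restriction of the continuous function $gN\mapsto\langle V(g)\zeta,\zeta\rangle$. By the locally compact case, almost all of them are continuous at the identity.

Since $O$ is open, it follows that for almost every $t$ we have $V_t(\gamma)\zeta_t\to\zeta_t$ as $\gamma\to e$ in $\Lambda$. Hence $\beta(t)\le2\|\zeta_t-\xi_t\|$ and $\int\beta\,d\tau\le2\varepsilon$. Again $\beta=0$ almost everywhere.

\subsubsection{Nuclear Fr\'echet spaces}
Let $\widehat\Lambda$ be the compact dual of the discrete group $\Lambda$. By Bochner's theorem, $\varphi_t$ is the Fourier transform of a finite measure $\kappa_t$ on $\widehat\Lambda$. Then $\varphi$ is the Fourier transform of $\kappa=\int\kappa_t\,d\tau$.

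Let $C\subset\widehat\Lambda$ be the image of the dual space $H'$ under the map $\ell\mapsto e^{i\ell}|_\Lambda$. The space $H'$ is a countable union of weak$^*$ compact sets, so $C$ is $\sigma$-compact. By Minlos' theorem \cite[Chapter IV]{GV}, a continuous positive definite function on a nuclear Fr\'echet space is the Fourier transform of a finite measure on the dual. Apply this to $\varphi$. By uniqueness of the Fourier transform, the image of the resulting measure in $\widehat\Lambda$ is $\kappa$.

So $\kappa$, and hence almost every $\kappa_t$, is concentrated on $C$. All characters in $C$ are continuous. For such $t$, dominated convergence gives $\varphi_t(\gamma_k)\to\varphi_t(e)$ whenever $\gamma_k\to e$. This completes the proof of Proposition \ref{classB}. \qed

\section{Proofs of Theorems \ref{main} and \ref{allmeas}.}

\subsection{Quasi-invariance of the components.}

For each $n$ choose a countable dense subgroup $\Lambda_n\subset G(n)$. If $G(n)$ has property (B), take the subgroup from the definition. Let $\Gamma$ be the countable group generated by all the $\Lambda_n$. Given a Borel function $r:\Gamma\times X\to\R_{>0}$, take $\M_\Gamma$, $\mathfrak E_\Gamma$ and $\pi_0$ from Proposition \ref{countable}. Let $\mathfrak Q_n$ be the set of $G(n)$-quasi-invariant measures in $\M_\Gamma$. Then $\mathfrak Q=\bigcap_n\mathfrak Q_n$ is the set of $G$-quasi-invariant measures in $\M_\Gamma$.

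\begin{proposition}\label{components}
\begin{enumerate}
\item The sets $\mathfrak Q_n$ are Borel.
\item For a $G$-quasi-invariant probability measure, the almost invariant sets are exactly the sets of $\mathcal I_\Gamma$ modulo null sets. In particular, the indecomposable measures in $\mathfrak Q$ form the set $\mathfrak Q\cap\mathfrak E_\Gamma$.
\item If $G(n)$ has property {\rm (B)} and $\nu\in\mathfrak Q_n$, then $\pi_0(x)\in\mathfrak Q_n$ for $\nu$-almost every $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\eta\in\M_\Gamma$ and $\gamma\in\Gamma$ we have
\begin{equation}\label{linear}
\varphi_\eta(\gamma)=\int\sqrt{r(\gamma,y)}\,d\eta(y).
\end{equation}
By Lemmas \ref{auto}(1) and \ref{criterion}(1), $\eta\in\mathfrak Q_n$ if and only if $\varphi_\eta|_{\Lambda_n}$ is continuous at $e$. By \eqref{linear} this is a Borel condition, which proves (1).

The elements of $G$ that preserve a given set modulo null sets form a subgroup. For a set in $\mathcal I_\Gamma$, this subgroup contains every $G(n)$ by Lemma \ref{auto}(2), so it equals $G$. Conversely, an almost invariant set $A$ differs from $\bigcup_{\gamma\in\Gamma}T_\gamma A$ by a null set. This proves (2).

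Finally, \eqref{linear} and Proposition \ref{countable} give $\varphi_\nu=\int\varphi_{\pi_0(x)}\,d\nu(x)$ on $\Lambda_n$. The left-hand side is continuous at $e$. By (B), so is $\varphi_{\pi_0(x)}|_{\Lambda_n}$ for almost every $x$. This proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{main}.}

\subsubsection{Existence}
Let $r$ be the restriction of $\rho$ to $\Gamma\times X$. For any $\eta$, the elements $g$ with $\eta\circ T_g=\rho(g,\cdot)\eta$ form a subgroup of $G$, by the cocycle identity. If $\eta\in\mathfrak Q$, this subgroup contains every $G(n)$ by Lemma \ref{auto}(3). Therefore
\[
\mtrho=\mathfrak Q,\qquad\mind=\mathfrak Q\cap\mathfrak E_\Gamma,
\]
and both sets are Borel. Put $\widetilde X=\pi_0^{-1}(\mind)$ and $\pi=\pi_0|_{\widetilde X}$. Claim (1), and with it the surjectivity of $\pi$, follows from Proposition \ref{countable}(2).

Let $\nu\in\mtrho$. For each $n$ we have $\pi_0(x)\in\mathfrak Q_n$ almost surely. In case (a) this is Proposition \ref{components}(3). In case (b) it holds because $\mathfrak Q_n=\M_\Gamma$, by Lemma \ref{criterion}(2). Together with Proposition \ref{countable}(3), this gives $\nu(\widetilde X)=1$. Now Proposition \ref{countable}(1) yields \eqref{dec}, and claim (2) is proved.

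\subsubsection{Uniqueness}
Let $\sigma$ be a probability measure on $\mind$, and let $\nu=\int\eta\,d\sigma(\eta)$. The equations defining $\mtrho$ are linear, so $\nu\in\mtrho$. By claim (1), for every Borel $C\subset\mind$,
\[
\pi_*\nu(C)=\int\eta(\pi^{-1}C)\,d\sigma(\eta)=\sigma(C).
\]
Thus the affine Borel maps $\nu\mapsto\pi_*\nu$ and $\sigma\mapsto\int\eta\,d\sigma$ are inverse to each other. This is claim (3).

For claim (4), put $\nu=(\nu_1+\nu_2)/2$ and write $\overline\nu_i=u_i\overline\nu$. Claims (1) and (2) give $\nu_i=(u_i\circ\pi)\nu$. Since $\pi_*\nu=\overline\nu$, both equivalences follow.

\subsubsection{Inductively locally compact groups}
Here (a) holds by Proposition \ref{classB}, and $\mind=\merg$ by Lemma \ref{strict}. Let $\nu\in\mtrho$. By Propositions \ref{countable}(1) and \ref{components}(2), the preimages of Borel sets under $\pi_0$ are almost invariant. So $\pi_0\circ T_g=\pi_0$ almost surely for each $g\in G$.

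Apply Lemma \ref{strict} to $F=\pi_0$. The resulting invariant map agrees with $\pi_0$ almost everywhere for every measure in $\mtrho$. It can therefore replace $\pi_0$ in the definition of $\widetilde X$ and $\pi$. \qed

\subsection{Proof of Theorem \ref{allmeas}.}

For $\gamma\in\Gamma$, let $r(\gamma,\cdot)$ be a positive Borel version of the derivative of $(f\nu)\circ T_\gamma$ with respect to $f\nu$. Then $f\nu\in\mathfrak Q$. Put $Z=\mathfrak Q\cap\mathfrak E_\Gamma$. By Propositions \ref{countable} and \ref{components}, $\pi_0(x)\in Z$ almost everywhere. Let $p$ equal $\pi_0$ on $\pi_0^{-1}(Z)$ and be constant elsewhere. Then $\sigma=p_*(f\nu)$ and the measures $\nu_z=f^{-1}z$, $z\in Z$, satisfy claim (1).

Now take any data satisfying claim (1). Each $\nu_z$ is quasi-invariant and concentrated on $p^{-1}(z)$, so $p\circ T_g=p$ holds $\nu$-almost everywhere for each $g$. Conversely, by Proposition \ref{components}(2), a set $A\in\mathcal I_\Gamma$ is null or conull for each $\nu_z$. It therefore agrees modulo $\nu$ with $p^{-1}\{z:\nu_z(X\setminus A)=0\}$. Thus $p$ generates $\mathcal I_\Gamma$ modulo $\nu$.

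The measures $f\nu_z$ are the conditional measures of $f\nu$ given $p$, so $f\nu_{p(x)}=\pi_0(x)$ almost everywhere. If $f'$ is another positive Borel function with $\nu(f')=1$, then $0<\nu_z(f')<\infty$ for almost all $z$. After discarding a null set, the measures $\nu_z/\nu_z(f')$ and $\nu_z(f')\,d\sigma(z)$ satisfy claim (1) for $f'$. This proves claim (2).

For claim (3), we use, as in \cite{Buf}, the cocycle
\begin{equation}\label{rhof}
\rho_f(g,x)=f(T_gx)/f(x).
\end{equation}
A measure $\eta$ with $\eta(f)=1$ is invariant if and only if $f\eta\in\M(\T,\rho_f)$. If $\nu$ is invariant, we may take $r=\rho_f|_{\Gamma\times X}$ above. Then $Z=\M_{\rm ind}(\T,\rho_f)$, so the $\nu_z$ are invariant. Given a representation $\nu=\int\eta_t\,d\tau$, we have $0<\eta_t(f)<\infty$ for almost all $t$, and
\[
f\nu=\int\frac{f\eta_t}{\eta_t(f)}\;\eta_t(f)\,d\tau(t).
\]
Claim (3) now follows from Theorem \ref{main}(3) applied to $\rho_f$. The last assertion of the theorem follows from Lemma \ref{strict}. \qed

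\section{Counterexamples and proofs of Theorems \ref{frechet} and \ref{models}.}

\subsection{Yamasaki's measure.}

We recall a construction from \cite{Yam}. Let
\[
Y_n=\{y\in\R^{\N}:\ y_j\in[0,1]\text{ for all }j>n\},\qquad Y=\bigcup_nY_n .
\]
The products of Lebesgue measures on the sets $Y_n$ are compatible under restriction. They define a nonzero $\sigma$-finite measure $\lambda$ on $\R^{\N}$, concentrated on $Y$. Note that $Y$ consists of bounded sequences.

The measure $\lambda$ is invariant under translation by any $a\in\ell^1$. Indeed, on each set
\[
Y_n\cap(Y_n+a)=\R^n\times\prod_{j>n}\bigl([0,1]\cap[a_j,a_j+1]\bigr)
\]
both $\lambda$ and its translate restrict to the product of Lebesgue measures. Since $\sum|a_j|<\infty$, the Borel--Cantelli lemma shows that both measures are concentrated on the union of these sets.

\subsection{Proof of Theorem \ref{frechet}.}

For nuclear $E$, apply Theorem \ref{main} and Proposition \ref{classB}. Assume from now on that $E$ is not nuclear.

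\subsubsection{A random linear map}
We shall let $E$ act on $\R^{\N}$ through a linear map chosen at random. Each fixed vector will almost surely preserve $\lambda$, yet for no choice of the map will all vectors do so.

\begin{lemma}\label{random}
There are a compact metrizable space $\Omega$, a probability measure $\tau$ on $\Omega$ and a continuous map $a:\Omega\times E\to\R^{\N}$, linear in the second variable, such that:
\begin{enumerate}
\item for every $h\in E$ we have $a(\omega,h)\in\ell^1$ for $\tau$-almost all $\omega$;
\item for every $\omega\in\Omega$ there is $h\in E$ for which the sequence $a(\omega,h)$ is unbounded;
\item for every $\omega\in\Omega$ the first coordinate of $a(\omega,\cdot)$ is a nonzero functional.
\end{enumerate}
\end{lemma}

\begin{proof}
For a continuous seminorm $q$ on $E$ and $\ell\in E'$, put $q^\circ(\ell)=\sup\{|\ell(h)|:q(h)\le1\}$. Let $E'_q$ be the Banach space of those $\ell$ with $q^\circ(\ell)<\infty$. We use the dual form of the Grothendieck--Pietsch criterion \cite[Section 4.1]{Pie}: $E$ is nuclear if and only if for every continuous seminorm $q_0$ there is a continuous seminorm $q\ge q_0$ such that the inclusion $E'_{q_0}\to E'_q$ is absolutely summing. The latter means that the sums $\sum_iq^\circ(\ell_i)$ are bounded over all finite families satisfying $\sum_i|\ell_i|\le q_0$ on $E$.

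Fix $q_0$ for which no such $q$ exists, and fix seminorms $q_0\le q_1\le q_2\le\cdots$ defining the topology of $E$. For each $j\geq1$ there is a finite family of nonzero functionals $\ell_{j,i}$, $i\in\Omega_j$, with
\[
\sum_{i\in\Omega_j}|\ell_{j,i}|\le2^{-j}q_0,\qquad S_j:=\sum_{i\in\Omega_j}q_j^\circ(\ell_{j,i})\ge j .
\]
Define a probability measure on $\Omega_j$ by $\tau_j(i)=q_j^\circ(\ell_{j,i})/S_j$. Let $(\Omega,\tau)$ be the product of the spaces $(\Omega_j,\tau_j)$, and set
\[
a_j(\omega,h)=\frac{\ell_{j,\omega_j}(h)}{\tau_j(\omega_j)} .
\]
The map $a=(a_j)$ is continuous and satisfies (3). Property (1) holds because
\[
\int\sum_j|a_j(\omega,h)|\,d\tau(\omega)=\sum_j\sum_{i\in\Omega_j}|\ell_{j,i}(h)|\le q_0(h).
\]
Finally, $q_j^\circ(a_j(\omega,\cdot))=S_j\ge j$ for all $\omega$ and $j$. If (2) failed for some $\omega$, the Banach--Steinhaus theorem would give $C$ and $k$ with $|a_j(\omega,\cdot)|\le Cq_k$ for all $j$. Then $S_j\le C$ for all $j\ge k$, a contradiction.
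\end{proof}

\subsubsection{The action}
Let $E$ act on the Polish space $X=\Omega\times\R^{\N}$ by
\[
T_h(\omega,y)=(\omega,\ y+a(\omega,h)).
\]
The action is continuous. The $\sigma$-finite measure $m=\tau\times\lambda$ is concentrated on $\Omega\times Y$, and it is invariant by Lemma \ref{random}(1).

Let $\eta$ be an ergodic quasi-invariant $\sigma$-finite measure. The coordinate $\omega$ is invariant, so $\eta$ is concentrated on a single fibre $\{\omega\}\times\R^{\N}$. Choose $h$ with $a(\omega,h)$ unbounded. Since $Y$ consists of bounded sequences, the uncountably many sets $T_{sh}(\{\omega\}\times Y)$, $s\in\R$, are pairwise disjoint. One of them is therefore $\eta$-null, and by quasi-invariance all of them are. So $\eta(\Omega\times Y)=0$, which proves claim (1).

Choose a positive Borel function $f$ with $m(f)=1$ and $f=1$ outside $\Omega\times Y$. Let $\rho=\rho_f$ be given by \eqref{rhof}. Then $fm\in\mtrho$. Suppose that $\eta\in\merg$. The measure $f^{-1}\eta$ is invariant, and it equals $\eta$ because $\eta(\Omega\times Y)=0$. So $\eta$ is an invariant probability measure on a single fibre. By Lemma \ref{random}(3), the distribution of $y_1$ is then a translation-invariant probability measure on $\R$, which is impossible. This proves claim (2). In particular, \eqref{dec} fails for $\nu=fm$. \qed

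\subsection{Proof of Theorem \ref{models}.}

If $K(n)$ is open in $K(n+1)$ for all large $n$, then $G$ is locally compact and second countable in the inductive limit topology, and Varadarajan's theorem applies.

Assume instead that $K(n)$ fails to be open in $K(n+1)$ for infinitely many $n$. Let $X$ be the space of functions $G\to[0,1]$ that are continuous on each $K(n)$, with the topology of uniform convergence on each $K(n)$. This space is Polish. The action $T_gx(k)=x(kg)$ is continuous on each $K(n)\times X$, hence Borel.

Suppose that $F$ is an equivariant Borel injection of $X$ into a compact metric space $(Z,d)$ on which $G$ acts continuously. The restriction of $F$ to some dense $G_\delta$ set $D\subset X$ is continuous \cite[8.38]{Kec}. Take distinct $x_1,x_2\in D$ and put $\delta=d(Fx_1,Fx_2)/3>0$. There are $n$ and $\varepsilon>0$ such that, for $i=1,2$, we have $d(Fx,Fx_i)<\delta$ for all $x\in D\cap W_i$, where
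\[
W_i=\Bigl\{x\in X:\ \max_{K(n)}|x-x_i|<\varepsilon\Bigr\}.
\]

Choose $N\ge n$ such that $K(N)$ is not open in $K(N+1)$. Then $K(N+1)\setminus K(N)$ accumulates at $e$. Since $Z$ is compact, this set contains an element $g$ with $d(gz,z)<\delta$ for all $z\in Z$.

The compact subsets $K(n)$ and $K(n)g$ of $K(N+1)$ are disjoint. Applying Tietze's theorem successively in $K(N+1),K(N+2),\dots$, we find $x\in X$ with $x(k)=x_1(k)$ and $x(kg)=x_2(k)$ for all $k\in K(n)$. So the open set $W_1\cap T_g^{-1}W_2$ is nonempty. By Baire's theorem it contains a point $x'$ of $D\cap T_g^{-1}D$. Then
\[
3\delta\le d(Fx_1,Fx')+d(Fx',gFx')+d(FT_gx',Fx_2)<3\delta ,
\]
a contradiction. \qed

\end{document}
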